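\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\textnormal{\textsc{OPT}}}
\newcommand{\ALG}{\textnormal{\textsc{ALG}}}
\newcommand{\PT}{\textnormal{\textsc{PT}}}
\newcommand{\FER}{\textnormal{\textsc{FER}}}
\newcommand{\DMF}{\textnormal{\textsc{DMF}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Randomization Provably Helps in List Update with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

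\begin{document}
\maketitle

\begin{abstract}
We consider list update with delays in the model of Ai, Li and Stein, where each request is paid for by its own access. They gave a deterministic $5$-competitive algorithm and a deterministic lower bound of $2+\sqrt3\approx3.732$. We prove that there is a randomized $4.06$-competitive algorithm on arbitrary inputs. It needs to see each delay function only up to the present time. We also prove that no deterministic algorithm with this information has ratio below $(13+\sqrt{133})/6>4.088$. Randomization is therefore strictly more powerful, with no restriction on the input or on the algorithms' moves. For time windows, the same adversary gives a lower bound of $7/3$ for deterministic algorithms that do not know deadlines in advance, so their problem is strictly harder than classical list update. The upper bound is an existence proof, which compares random thresholds with the posterior law of the offline optimum and then applies the minimax theorem.
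\end{abstract}

\section{Introduction}\label{sec:intro}

In the list update problem, an algorithm keeps $n$ elements in a list, pays the position of each requested element, and rearranges the list as it goes. Sleator and Tarjan~\cite{ST} showed that move-to-front is $2$-competitive. No deterministic algorithm does better, while randomized algorithms do~\cite{RWS,COMB}.

Azar, Lewkowicz and Vainstein~\cite{ALV} allowed requests to wait, either until a deadline or at the price of a delay cost. In their model one access can serve many requests. Ai, Li and Stein~\cite{ALS} recently introduced the \emph{No-Batching-Allowed} (NBA) model, in which it serves only one. They gave a $3$-competitive algorithm \FER{} for time windows and a $5$-competitive algorithm \DMF{} for delays. Both are deterministic.

A question that motivates~\cite{ALS} is how much randomization and advance information are worth once requests can wait. That paper separates randomized from deterministic algorithms when at most two time windows overlap. It has no randomized bound below $5$ for delays, and its only lower bounds for general time-window algorithms are those inherited from the classical problem.

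We settle the qualitative question for delays. Call an algorithm \emph{delay-monitoring} if at time $t$ it knows the delay function of every released request up to time $t$. This regime lies between the two of~\cite{ALS}. A \emph{delay-aware} algorithm also knows the future values, and a \emph{delay-unaware} algorithm stops seeing a request's function once it has served the request. We show that among delay-monitoring algorithms, randomized ones are strictly better than deterministic ones. This requires both a new algorithm and a stronger lower bound.

\subsection{Our results}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline\hline
\textbf{Bound} & \textbf{Information} & \textbf{Previous} & \textbf{This paper}\\
\hline
Delays, randomized upper & monitoring or aware & $5$ \cite{ALS} & $4.06$ (Theorem~\ref{thm:upper})\\
\hline
Delays, deterministic lower & monitoring or unaware & $3.732$ \cite{ALS} & $4.088$ (Theorem~\ref{thm:delay-lb})\\
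\hline
Windows, deterministic lower & deadline-unaware & $2$ (classical) & $7/3$ (Theorem~\ref{thm:window-lb})\\
\hline
\end{tabular}
\caption{Results for the NBA model on unrestricted inputs. The randomized bound assumes an oblivious adversary. The previous bound $3.732$ is stated in~\cite{ALS} for delay-unaware algorithms.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} lists the bounds.

\medskip\noindent\textbf{A randomized algorithm for delays.}
There is a delay-monitoring randomized algorithm with expected cost at most $4.06\,\OPT+n^2/6$ (Section~\ref{sec:rand}). A variant has ratio $2/(1-e^{-2/3})<4.12$ with no additive term.

\medskip\noindent\textbf{A deterministic lower bound for delays.}
Every deterministic delay-monitoring algorithm has ratio at least $(13+\sqrt{133})/6>4.088$ (Section~\ref{sec:lb}). Together with the upper bound, this gives the separation. It also raises the lower bound of~\cite{ALS} for delay-unaware algorithms.

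\medskip\noindent\textbf{A deterministic lower bound for time windows.}
An algorithm is \emph{deadline-unaware} if it learns a deadline only when that deadline arrives, as is true of \FER{}. Every deterministic algorithm of this kind has ratio at least $7/3$. The lower bounds above $2$ in~\cite{ALS} apply to restricted move-to-front rules. Ours allows arbitrary early service, arbitrary swaps, and an additive term depending on $n$.

\medskip\noindent\textbf{Technical contributions.}
For the upper bound we first suppose that the input comes from a known distribution. The algorithm can then compute the probability that the optimum is still waiting on a given request. It serves the request once this probability is at most a random threshold. Waiting is then paid for by the optimum's delay, and serving is usually justified by an earlier access of the optimum. The minimax theorem removes the known distribution.

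For the lower bound, the adversary keeps many requests with zero delay pending on each element. The optimum can serve one of them cheaply just after moving the element to the front, and the adversary makes it urgent only when the element has sunk in the online list. The difficulty is that the algorithm can clear these requests early, at a lag of its choice. For each element there is a narrow range of lags that hurts the adversary, and this range depends on when the adversary will stop scanning the list. An averaging argument shows that no clearing schedule is well timed for every stopping point.

\medskip\noindent\textbf{What remains open.}
We do not determine the exact ratios. The randomized algorithm is shown to exist, and we give no efficient implementation. Its analysis does not extend to the delay-unaware regime, and our lower bounds do not extend to algorithms that know future delays or deadlines.

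\subsection{Related work}

\paragraph{List update.}
The randomized algorithms BIT~\cite{RWS} and COMB~\cite{COMB} have ratios $7/4$ and $8/5$ for the classical problem, and Teia~\cite{Teia} proved a lower bound of $3/2$. Splitting the cost over pairs of elements goes back to Bentley and McGeoch~\cite{BM}. Lu, Ren and Liu~\cite{LRL} study a different delay objective, which charges a maximum delay per page.

\paragraph{Minimax and random thresholds.}
Proving upper bounds through the converse of Yao's principle~\cite{Yao} is an established technique in online learning; see, for example,~\cite{BDKP}. Kesselheim, Molinaro, Patton and Singla~\cite{KMPS} develop it for competitive analysis by following the posterior of the offline optimum, and Section~\ref{sec:rand} is an instance of their general approach. Drawing a threshold once at the start is in the spirit of the TCP acknowledgment algorithm of Karlin, Kenyon and Randall~\cite{KKR}.

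\paragraph{Ideas taken from~\cite{ALS}.}
Our pair potential is a two-element form of their credit for requests that the optimum has served first. Two devices in our lower bound come from their proof of $2+\sqrt3$: freezing a delay function when the algorithm serves it, and averaging over the set of elements that the offline schedule serves promptly.

\section{Preliminaries}\label{sec:prelim}

\subsection{List update with delays and time windows}

The online algorithm and \OPT{} start from the same list of $n$ elements. An access to the element in position $j$ costs $j$, serves one request to that element, and may be followed by a free forward move of the element. A swap of two adjacent elements costs $1$ and is allowed at any time. Actions are instantaneous, and releases precede actions that take place at the same time.

An input $\sigma$ consists of $m$ requests. In the delay model, request $\sigma_i$ has an element $e_i$, a release time $r_i$, and a continuous nondecreasing function $f_i$ with $f_i(r_i)=0$ and $f_i(t)\to\infty$. Serving it at time $t$ costs an additional $f_i(t)$. In the time-window model, time is integral, and $\sigma_i$ must be served between $r_i$ and a deadline $d_i$.

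An algorithm is \emph{$c$-competitive} if $\E[\ALG(\sigma)]\le c\,\OPT(\sigma)+\beta(n)$ for all $n$ and $\sigma$, where $\beta(n)$ does not depend on $\sigma$.

\subsection{Notation}

A request is \emph{pending} if it has been released and not served. The \emph{partial cost} of a schedule counts its paid swaps and charges $j-1$ for an access in position $j$. Each unit of partial cost belongs to a pair of elements: either the pair is swapped, or one member is accessed while the other precedes it. A \emph{transposition} is an exchange of adjacent elements, whether paid or part of a free move.

\section{A Randomized Algorithm for Delays}\label{sec:rand}

\begin{theorem}\label{thm:upper}
There is a randomized delay-monitoring algorithm such that, for every input $\sigma$,
\[
 \E[\ALG(\sigma)]\le 4.06\,\OPT(\sigma)+\frac{n^2}{6}.
\]
\end{theorem}

Throughout this section, $c=4.06$.

\subsection{Reduction to ticks}

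We first pass to a discrete problem. An \emph{event} is either the release of a request to some element or a \emph{tick} of a previously released request. After each event, a schedule may access and swap elements. If the event is a tick and its request is still pending after these actions, the schedule pays one unit. Accesses and swaps are charged at partial cost, and requests may be left unserved at the end.

Let $\Omega$ be the set of finite event sequences, with requests numbered in order of release. The subset $\Omega_T$ of sequences of length at most $T$ is finite. Write $\opt(\omega)$ for the optimal offline cost of $\omega\in\Omega$.

A \emph{strategy} is a set $S\subseteq\Omega$, used as follows. Suppose that the sequence seen so far belongs to $S$ and ends with a tick of a pending request to $e$. Then we access $e$, move it to the front, and serve all other pending requests to $e$. We call this a \emph{service} of $e$, \emph{triggered} by the ticking request. Otherwise we do nothing. Let $\cost_S(\omega)$ be the resulting cost.

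\begin{lemma}\label{lem:ticks}
If a random strategy $S$ satisfies $\E[\cost_S(\omega)]\le c\cdot\opt(\omega)+\beta$ for all $\omega\in\Omega$, then some delay-monitoring algorithm satisfies $\E[\ALG(\sigma)]\le c\,\OPT(\sigma)+\beta$ for all $\sigma$.
\end{lemma}

\begin{proof}
For each integer $j\ge1$, let $\sigma_i$ tick at the first time $\tau_{i,j}$ at which $f_i$ equals $j$. List all releases and ticks chronologically, with releases first among simultaneous events and a fixed rule for other ties. A bounded time interval contains finitely many events. A delay-monitoring algorithm observes this sequence, and we let it run $S$.

Move each action of \OPT{} to the first tick at or after its time. The resulting schedule pays for the $j$th tick of $\sigma_i$ only if \OPT{} serves $\sigma_i$ after $\tau_{i,j}$, in which case \OPT{} pays delay at least $j$. It also saves one unit on each access. Hence every finite prefix $\omega$ has $\opt(\omega)\le\OPT(\sigma)-m$.

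By monotone convergence, the expected cost of $S$ on the whole sequence is at most $c(\OPT(\sigma)-m)+\beta$. Every request ticks infinitely often, so almost surely all requests are served. A request that pays for exactly $p$ ticks is served no later than $\tau_{i,p+1}$, so its true delay is at most $p+1$. Its true access cost exceeds the partial cost by one. The true total therefore exceeds the discrete total by at most $2m\le cm$.
\end{proof}

\subsection{Posterior Threshold and its analysis}

Fix $T$ and a distribution $\calD$ on $\Omega_T$. For every sequence, fix an optimal offline schedule. Let $h$ be a sequence that ends with a tick and has positive probability of being a prefix of $\omega\sim\calD$. Define
\[
 u(h)=\PP\bigl[\text{the offline schedule for $\omega$ pays for the last tick of $h$}\;\big|\;h\text{ is a prefix of }\omega\bigr].
\]
For all other $h$, put $u(h)=1$. The Posterior Threshold algorithm (\PT) is Algorithm~\ref{alg:pt}. Once its thresholds are fixed, it is a strategy in the above sense.

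\begin{algorithm}[t]
\caption{Posterior Threshold ($\PT$) for a known distribution $\calD$}\label{alg:pt}
\begin{algorithmic}[1]
\Statex For each element $e$, draw $\theta_e$ independently and uniformly from $[0,1/c]$.
\Statex \textbf{Upon} a tick of a pending request to $e$, where $h$ is the sequence seen so far:
\If{$u(h)\le\theta_e$}
  \State serve the request and move $e$ to the front
  \State serve every other pending request to $e$
\EndIf
\end{algorithmic}
\end{algorithm}

We compare the two schedules event by event, letting the offline schedule act first. Fix a pair $\{a,b\}$ of elements, and define:
\begin{itemize}
\item $X_a$, the number of online services of $a$ made while $b$ precedes $a$ in the online list;
\item $Y_a$, the number of those services whose triggering request has not yet been served offline;
\item $O_{ab}$, the part of the offline partial cost that belongs to the pair.
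\end{itemize}
Define $X_b$ and $Y_b$ symmetrically. The online partial cost of the pair is $X_a+X_b$. The services counted by $X_a$ and $X_b$ alternate, so $|X_a-X_b|\le1$.

\begin{lemma}\label{lem:pair}
For every strategy and every event sequence,
\[
 X_a+X_b\le 3\,O_{ab}+2(Y_a+Y_b).
\]
\end{lemma}

\begin{proof}
Call an element \emph{flagged} if one of its requests has been served offline and is pending online. At any moment, let $y$ be the member of the pair that comes first in the offline list, and let $z$ be the other member. Set
\[
 \Phi=\ind{z\text{ precedes }y\text{ online}}+2\cdot\ind{z\text{ is flagged}}.
\]
Then $0\le\Phi\le3$, and initially $\Phi=0$.

\textbf{When the offline schedule acts}, $\Phi$ can change only through an access to $z$ or a paid swap of the pair. Either one adds $1$ to $O_{ab}$ and at most $3$ to $\Phi$.

\textbf{When $y$ is served online}, the pair costs $1$ only if $z$ precedes $y$ online. In that case $\Phi$ drops by $1$. Otherwise $\Phi$ is unchanged.

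\textbf{When $z$ is served online}, it ceases to be flagged. If it already precedes $y$ online, the pair costs nothing and $\Phi$ does not increase. Otherwise the pair costs $1$ and the first term of $\Phi$ rises by $1$. Unless this service is counted by $Y_z$, the element $z$ was flagged, and the second term drops by $2$.

Summing over all actions proves the inequality.
\end{proof}

\begin{lemma}\label{lem:bayes}
In expectation over $\omega\sim\calD$ and the thresholds, $\PT$ costs at most $c\cdot\E[\opt(\omega)]+n^2/6$.
\end{lemma}

\begin{proof}
\emph{Ticks.}
\PT{} pays for the last tick of a prefix $h$ only if the relevant threshold is less than $u(h)$. This has probability at most $c\,u(h)$. The expected number of ticks that it pays for is thus at most
\[
 c\sum_h\PP[h\text{ is a prefix of }\omega]\,u(h),
\]
where $h$ ranges over sequences ending with a tick. This is $c$ times the expected number paid for offline.

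\emph{Accesses.}
Fix the thresholds, and let $\E_\calD$ denote expectation over $\omega$ alone. The prefix $h$ determines whether a service counted by $X_a$ takes place at its last event. If one does, then it is also counted by $Y_a$ with conditional probability $u(h)\le\theta_a$. Hence $\E_\calD Y_a\le\theta_a\E_\calD X_a$, and likewise for $b$. Moreover,
\[
 2\theta_aX_a+2\theta_bX_b
 =(\theta_a+\theta_b)(X_a+X_b)+(\theta_a-\theta_b)(X_a-X_b),
\]
and the last product is at most $1/c$. Lemma~\ref{lem:pair} now gives
\begin{equation}\label{eq:pair-mean}
 \E_\calD[X_a+X_b]\le\frac{3\,\E_\calD O_{ab}+1/c}{1-\theta_a-\theta_b}.
\end{equation}
The numerator does not depend on the thresholds. Direct integration gives
\[
 \E\Bigl[\frac1{1-\theta_a-\theta_b}\Bigr]
 =c^2\Bigl[\Bigl(1-\frac2c\Bigr)\ln\Bigl(1-\frac2c\Bigr)-2\Bigl(1-\frac1c\Bigr)\ln\Bigl(1-\frac1c\Bigr)\Bigr]
 <1.352<\frac c3 .
\]
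So the pair costs at most $c\,\E O_{ab}+1/3$ in expectation. Sum over the fewer than $n^2/2$ pairs and add the bound for ticks.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Fix $T$. Consider the zero-sum game in which one player picks a strategy $S$, the other picks $\omega\in\Omega_T$, and the first player pays
\[
 \cost_S(\omega)-c\cdot\opt(\omega)-n^2/6 .
\]
Only $S\cap\Omega_T$ matters, so the game is finite. By Lemma~\ref{lem:bayes}, against every distribution on $\Omega_T$ some strategy has nonpositive expected payment. By von Neumann's minimax theorem, some distribution $\pi_T$ on strategies has nonpositive expected payment against every $\omega\in\Omega_T$.

Since $\Omega$ is countable, the space $\{0,1\}^\Omega$ of strategies is compact and metrizable. A subsequence of $(\pi_T)$ therefore converges weakly to a distribution $\pi$. For fixed $\omega$, the function $S\mapsto\cost_S(\omega)$ depends on finitely many coordinates, so it is continuous. It follows that
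\[
 \E_{S\sim\pi}[\cost_S(\omega)]\le c\cdot\opt(\omega)+n^2/6\qquad\text{for every }\omega\in\Omega .
\]
Lemma~\ref{lem:ticks} completes the proof.\qed

\begin{remark}[Removing the additive term]
Use one threshold $\theta$ for all elements. The term $1/c$ in~\eqref{eq:pair-mean} then disappears, and the factor for accesses is
\[
 \E\Bigl[\frac{3}{1-2\theta}\Bigr]=\frac{3c}{2}\ln\frac{c}{c-2}.
\]
This equals $c$ when $c=2/(1-e^{-2/3})\approx4.110$. With this value of $c$, the same proof gives $\E[\ALG(\sigma)]\le c\,\OPT(\sigma)$.
\end{remark}

\begin{remark}[Where monitoring is used]
The bound on ticks needs $u(h)$ to be independent of the thresholds. A delay-unaware algorithm does not see the ticks of requests that it has served, so its observations would depend on its thresholds.
\end{remark}

\section{Lower Bounds for Deterministic Algorithms}\label{sec:lb}

\begin{theorem}\label{thm:delay-lb}
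For NBA list update with delays, no deterministic delay-monitoring algorithm is $c$-competitive for $c<(13+\sqrt{133})/6$. In particular, this holds for delay-unaware algorithms.
\end{theorem}

\begin{theorem}\label{thm:window-lb}
For NBA list update with time windows, no deterministic deadline-unaware algorithm is $c$-competitive for $c<7/3$.
\end{theorem}

Both theorems use one adversary, which has two operations. It can release a request, which is then \emph{dormant} and costs nothing to leave pending. It can also \emph{activate} a pending dormant request. The algorithm then responds with a finite sequence of actions, one of which serves that request. Section~\ref{sec:embed} implements these operations in the two models.

\subsection{Calls and batches}\label{sec:calls}

Let $k$ be a large integer, and put
\[
 n=k^4,\qquad H=k^3,\qquad M=k^2.
\]
An element is \emph{near} if its online position is at most $2H$. An \emph{excursion} of an element moves it to the front and back to its place by paid swaps.

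We first normalize the algorithm. Whenever it has accessed an element $M$ times since that element was last in the first $H$ positions, we insert an excursion of the element. If the element has never been there, we count from the beginning. The excursion costs at most $2n$, and the $M$ accesses cost more than $MH$. So normalization multiplies the cost by at most $1+2/k$. From now on the adversary plays against the normalized algorithm, and $A$ denotes that algorithm's total access and swap cost during the game.

All elements are initially \emph{marked}. An element becomes marked whenever it is in the first $H$ positions. A \emph{call} on an element $x$, made only when $x$ is not near, has two parts.
\begin{enumerate}
\item For every marked element that is not near, release a \emph{batch} of $M$ dormant requests to it, and unmark it.
\item Activate a pending request from the latest batch of $x$.
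\end{enumerate}
After the first part, $x$ has stayed outside the first $H$ positions since its latest batch was released. By normalization it has had fewer than $M$ accesses in that period, so a pending request exists. For the same reason, $M$ consecutive calls on $x$ are enough to make $x$ near at some moment.

Between two batches of the same element, that element advances more than $H$ positions. Each position advanced is paid for by a swap or by an access to the element. The number of requests therefore satisfies
\begin{equation}\label{eq:m}
 m\le nM+\frac{M}{H}A=nM+\frac Ak .
\end{equation}

\subsection{Construction}\label{sec:construction}

The adversary maintains a \emph{reference list}, initially the common starting list, and plays in \emph{cycles}. At the start of a cycle, let the reference list be $(x_1,\ldots,x_n)$. For $\ell,\rho\ge0$, define
\[
 g(\ell,\rho)=\max\Bigl\{\frac{2\ell-4\rho}{3},\ \frac{4\rho-5\ell}{6}\Bigr\}.
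\]
The second expression attains the maximum exactly when $4\rho\ge3\ell$.

\paragraph{The scan.}
In step $i=1,2,\ldots$, move $x_i$ to the front of the reference list. Then call $x_i$ until it has been near at some moment of this step. If it is near when the step begins, no call is made.

After step $s$, for each $i\le s$, let $t_i\in\{i,\ldots,s\}$ be the last step during which $x_i$ was near. Put
\[
 \ell_i=t_i-i,\qquad \rho_i=s-t_i,\qquad G(s)=\sum_{i\le s}g(\ell_i,\rho_i).
\]
Thus $\ell_i$ is the lag at which the algorithm last had $x_i$ near, and $\rho_i$ is the number of steps since then. The scan stops at the first $s$ with $G(s)\ge n^2/400$. From here on, $s,t_i,\ell_i,\rho_i$ denote the values at that point.

\paragraph{The return.}
Call $x_i$ \emph{selected} if $4\rho_i\ge3\ell_i$. The elements now take turns in the order $x_s,x_{s-1},\ldots,x_1$. At the turn of $x_i$ there are three cases.
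\begin{itemize}
\item If $x_i$ is not selected, do nothing.
\item If $x_i$ is selected and has been near at some moment of the return, including its start, do nothing. We say that $x_i$ is \emph{excused}.
\item Otherwise $x_i$ is \emph{tested}: call it once. Let $q_i$ be the number of elements ahead of $x_i$ just after the access that serves the activated request and the accompanying free move. If $q_i<\frac76\ell_i$, the test is \emph{short} and the turn ends. Otherwise the test is \emph{long}, and we keep calling $x_i$ until it has been near at some moment of its turn.
\end{itemize}
The next cycle starts from the current reference list $(x_s,\ldots,x_1,x_{s+1},\ldots,x_n)$.

\begin{lemma}\label{lem:stops}
If $n\ge3600$, the scan stops at some $s\le n$.
\end{lemma}

\begin{proof}
We first show that, for all $\ell,R\ge0$,
\begin{equation}\label{eq:integral}
 \int_0^R g(\ell,\rho)\,d\rho\ \ge\ \frac1{60}\int_0^R(\ell+\rho)\,d\rho .
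\end{equation}
For $\ell=0$ this holds because $g(0,\rho)=2\rho/3$. Otherwise we may scale to $\ell=1$, and the right side is $(R+R^2/2)/60$. If $R\le3/4$, the left side is $\frac23R(1-R)\ge R/6$, which suffices. If $R\ge3/4$, the left side is $R^2/3-5R/6+9/16$. The difference of the two sides is then
\[
 \frac{13}{40}R^2-\frac{17}{20}R+\frac9{16},
\]
which is positive because its discriminant is $\frac{289}{400}-\frac{117}{160}<0$.

Suppose that the scan runs through step $n$. Fix $i$, and split the range $s=i,\ldots,n$ into maximal stretches on which $t_i$ is constant. On a stretch of length $R$, the value $\ell_i=\ell$ is fixed and $\rho_i$ takes the values $0,\ldots,R-1$. The function $g$ is $\frac43$-Lipschitz in $\rho$, so
\[
 \sum_{\rho=0}^{R-1}g(\ell,\rho)\ge\int_0^Rg(\ell,\rho)\,d\rho-R\ge\frac1{60}\int_\ell^{\ell+R}z\,dz-R .
\]
The intervals $[\ell,\ell+R]$ of the stretches partition $[0,n-i+1]$. Hence index $i$ contributes at least $(n-i+1)^2/120-n$ to $\sum_sG(s)$. Summing over $i$ gives $\sum_sG(s)\ge n^3/360-n^2$. Some $s$ therefore has $G(s)\ge n^2/360-n\ge n^2/400$.
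\end{proof}

\subsection{Offline cost}

The \emph{reference schedule} follows the reference list by paid swaps. It serves every activated request no later than its activation, and it ignores the other requests. Put $\kappa_i=1$ for a short test and $\kappa_i=2$ for a long test.

\begin{lemma}\label{lem:offline}
The reference schedule can be chosen so that its partial cost in a cycle is at most
\[
 W_{\rm cyc}:=\sum_{i\le s}(\ell_i+\rho_i)+\sum_{x_i\text{ tested}}\kappa_i(\ell_i+2H+1).
\]
\end{lemma}

\begin{proof}
The moves of the scan cost $\binom s2=\sum_i(s-i)=\sum_i(\ell_i+\rho_i)$. A request activated in step $i$ is served at its activation, when $x_i$ is first in the reference list. This has partial cost zero.

Let $x_i$ be tested. It is not near from the end of step $t_i$ until its last call in the return. All requests activated in its turn therefore come from a single batch. That batch is released no later than the first call, on any element, after step $t_i$.

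The online list changes only in response to calls, and only $2H$ elements are near at a time. So any $2H+1$ consecutive steps contain a call. Consequently, either the batch is released by step $t_i+2H+1$, or it is released in the return and $s\le t_i+2H$.

If the batch is released before step $i$, serve the required requests in step $i$ at partial cost zero. Otherwise serve them at their release, when $x_i$ has at most $\ell_i+2H+1$ predecessors in the reference list. A short test needs one access, made without moving $x_i$. For a long test, make an excursion of $x_i$ and serve the requests while it is at the front.
\end{proof}

\subsection{Online cost}

Let $\Psi$ be the number of pairs ordered differently in the online and reference lists. Let $A_{\rm cyc}$ be the online cost of a cycle, and let $\Delta\Psi$ be the change in $\Psi$ over the cycle.

\begin{lemma}\label{lem:online}
If $k$ is sufficiently large, every cycle satisfies
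\[
 A_{\rm cyc}+\Delta\Psi\ \ge\ \frac73\,W_{\rm cyc}+\frac{n^2}{500}.
\]
\end{lemma}

\begin{proof}
\emph{An augmented execution.}
For the analysis only, we add up to three excursions of each $x_i$ with $i\le s$:
\begin{itemize}
\item an excursion $p_i$ at a moment of step $i$ when $x_i$ is near;
\item an excursion $p_i'$ at a moment of step $t_i$ when $x_i$ is near;
\item if $x_i$ is selected, an excursion $p_i''$ during the return. For an excused element, it is placed at a moment before the turn of $x_i$ ends when $x_i$ is near. For a long test, it is placed at a moment of that turn when $x_i$ is near. For a short test, it comes right after the access and free move that define $q_i$.
\end{itemize}
Excursions that belong to different steps or turns are performed in the order of those steps and turns. The excursion of a short test uses $2q_i$ transpositions, and every other one uses at most $4H$.

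Let $Q$ be the number of transpositions in the augmented execution of the cycle. The actual cost is at least the number of actual transpositions plus the sum of $q_i$ over all tests, because the access that defines $q_i$ pays for $q_i$ elements that $x_i$ does not overtake. Therefore
\begin{equation}\label{eq:aug}
 A_{\rm cyc}\ge Q+\sum_{\text{long}}q_i-\sum_{\text{short}}q_i-12nH .
\end{equation}

\emph{Counting by pairs.}
For $i<j\le s$, let $P_{ij}$ be the number of times that $x_i$ overtakes $x_j$ in the augmented cycle after $x_j$ reaches the front in $p_j$. We claim that
\begin{equation}\label{eq:pairs}
 Q+\Delta\Psi\ge\sum_{i<j\le s}(1+2P_{ij}).
\end{equation}
Fix such a pair. The element $x_i$ is at the front during $p_i$, and $x_j$ is at the front later, during $p_j$. Up to that moment the pair is transposed at least once. It is transposed at least twice if it was counted by $\Psi$ at the start of the cycle.

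At that moment the pair agrees with the final reference list. Each later overtaking by $x_i$ is either undone by another transposition or leaves the pair counted by $\Psi$ at the end. So the pair contributes at least $1+2P_{ij}$ to $Q+\Delta\Psi$. All other pairs keep their reference order and contribute a nonnegative amount. This proves~\eqref{eq:pairs}.

\emph{Overtakings.}
We make three observations.
\begin{enumerate}
\item If $i<j<t_i$, then $p_j$ precedes $p_i'$, so $P_{ij}\ge1$.
\item If $x_i$ is selected, then $p_j$ precedes $p_i''$ for all $i<j\le s$, so $P_{ij}\ge1$.
\item If $x_i$ is tested and $i<j<t_i$, then $P_{ij}\ge2$.
\end{enumerate}
For the third, it suffices to find an excursion of $x_j$ between $p_i'$ and $p_i''$. If $t_j>t_i$, take $p_j'$. If $t_j\le t_i$, then $\ell_j<\ell_i$ and $\rho_j\ge\rho_i$, so $x_j$ is selected as well. Its turn precedes that of $x_i$, and we take $p_j''$. It follows that
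\[
 \sum_{j}P_{ij}\ge
 \begin{cases}
  \ell_i-1,&x_i\text{ not selected},\\
  \ell_i+\rho_i,&x_i\text{ excused},\\
  2\ell_i+\rho_i-1,&x_i\text{ tested}.
 \end{cases}
\]

\emph{The contribution of one element.}
Combine~\eqref{eq:aug} and~\eqref{eq:pairs} with the definition of $W_{\rm cyc}$. Up to an error $O(nH)$, the quantity $A_{\rm cyc}+\Delta\Psi-\frac73W_{\rm cyc}$ is at least a sum over $i\le s$. The $i$th term is
\[
 -\frac43(\ell_i+\rho_i)+2\sum_jP_{ij}+
 \begin{cases}
  0,&\text{no test},\\
  -q_i-\frac73\ell_i,&\text{short test},\\
  q_i-\frac{14}3\ell_i,&\text{long test}.
 \end{cases}
\]
By the threshold $\frac76\ell_i$ on $q_i$, the last summand is at least $-\frac72\ell_i$ for either kind of test. Up to an additive $2$, the term is therefore at least
\[
 \begin{cases}
  \frac23\ell_i-\frac43\rho_i,&x_i\text{ not selected},\\
  \frac23\ell_i+\frac23\rho_i,&x_i\text{ excused},\\
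  \frac23\rho_i-\frac56\ell_i,&x_i\text{ tested}.
 \end{cases}
\]
By the selection rule, this is at least $g(\ell_i,\rho_i)$ in every case. The total is at least
\[
 G(s)-O(nH)\ge\frac{n^2}{400}-O(n^{7/4}),
\]
which exceeds $n^2/500$ for large $k$.
\end{proof}

Play $N$ cycles, and let $W$ be the sum of their values $W_{\rm cyc}$. Initially $\Psi=0$, and always $\Psi\le n^2$. Hence
\begin{equation}\label{eq:total}
 A\ \ge\ \frac73\,W+\frac{Nn^2}{500}-n^2 .
\end{equation}
In particular, $W\le\frac37(A+n^2)$, and $A\to\infty$ as $N\to\infty$.

\subsection{Proofs of Theorems~\ref{thm:delay-lb} and~\ref{thm:window-lb}}\label{sec:embed}

In both proofs, suppose that the given algorithm is $c$-competitive, where $c\ge1$. The normalized algorithm is then $c'$-competitive with $c'=(1+2/k)c$ and some additive term $\beta'(n)$. Steps and turns without a call take no time. Their reference actions are performed together with the next call.

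\begin{proof}[Proof of Theorem~\ref{thm:window-lb}]
Make the $j$th call at time $j$, and give the activated request deadline $j$. Requests that are never activated have a common deadline after the last call. A deadline-unaware algorithm sees only the calls made so far, so it behaves on the completed input as it did during the construction.

Offline, follow the reference schedule. At the final deadline, bring each element to the front in turn and serve its remaining requests. This shows that $\OPT\le W+m+n^2$. By~\eqref{eq:m} and~\eqref{eq:total},
\[
 A\le c'(W+m+n^2)+\beta'(n)\le\Bigl(\frac37c'+\frac{c'}k\Bigr)A+K,
\]
where $K$ does not depend on $N$. If $c<7/3$, the coefficient of $A$ is less than $1$ for large $k$. Fixing such a $k$ and letting $N\to\infty$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delay-lb}]
\emph{Delay functions.}
Dormant requests have delay zero. The first call is at time $0$. When a request is activated, its delay grows at unit rate until the algorithm serves it, and then stays constant. The next call comes one time unit after that service. All online actions from one call up to the next form the response. At the time $Z$ when the call after the last one would be due, every delay function starts to grow at unit rate.

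These functions are admissible. Their values up to any time depend only on what the algorithm has done up to that time. So a delay-monitoring algorithm repeats the same actions on the completed input.

Every activated request is indeed served in finite time. Otherwise, end the input, and start all functions growing, once its delay exceeds $c'nm+\beta'(n)$. Serving every request at its release costs at most $nm$, so this would contradict competitiveness.

\emph{Online cost.}
Let $D$ be the total delay that the algorithm pays for activated requests. Its cost is at least $A+D$.

\emph{Offline cost.}
Put $\alpha=1-1/c'$, and \emph{keep} each element independently with probability $\alpha$. Initially, move the kept elements ahead of all others, preserving their order. Then follow the reference schedule restricted to the kept elements. At time $Z$, bring each element to the front in turn and serve its remaining requests. The first and last rearrangements cost at most $2n^2$ together.

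A unit of partial cost of the reference schedule survives only if both members of its pair are kept, which has probability $\alpha^2$. An activated request to a kept element pays no delay. An activated request to any other element pays the same delay as it does online. Requests that were never activated have delay zero at time $Z$. Taking expectations,
\[
 \OPT\le\alpha^2W+(1-\alpha)D+m+2n^2 .
\]

\emph{Comparing the costs.}
We have $c'(1-\alpha)=1$ and $c'\alpha^2=c'-2+1/c'$. So $D$ cancels from the competitive guarantee, and~\eqref{eq:m} and~\eqref{eq:total} give
\[
 A\le\Bigl[\frac37\Bigl(c'-2+\frac1{c'}\Bigr)+\frac{c'}k\Bigr]A+K,
\]
where $K$ does not depend on $N$. The larger root of $c-2+1/c=7/3$ is $(13+\sqrt{133})/6$. If $c$ is below this root, the bracket is less than $1$ for large $k$. Fixing such a $k$ and letting $N\to\infty$ gives a contradiction.
\end{proof}

\end{document}
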